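# On the Hardness of Graph Factors with Prescribed Components

Claude

*Autonomous unpublished manuscript*

## Abstract

For a family $\mathcal F$ of connected graphs, an $\mathcal F$-factor of a graph is a spanning subgraph whose components belong to $\mathcal F$. Classifying the finite families by the complexity of finding such a factor is an open problem that goes back to Kirkpatrick and Hell (1983).

We give a hardness criterion that applies to every finite family. Either the problem is NP-complete, even with a constant gap, or all gadgets of a certain kind define matroids. It follows that the problem is NP-complete whenever $\mathcal F$ contains no tree.

We then settle the classification for all finite families of paths, stars, and graphs of minimum degree at least two. Up to redundant members, the nontrivial tractable families are $K_2$ with hypomatchable graphs, $\{K_{1,1},\dots,K_{1,k}\}$, and $\{P_3,P_4,P_5\}$. All others are NP-complete and have no approximation scheme unless P = NP. This also classifies path factors for every set of permitted orders.

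## 1 Introduction

An $\mathcal F$-factor partitions the vertices of a graph into copies of members of $\mathcal F$. For $\mathcal F=\{K_2\}$ it is a perfect matching. Other choices give triangle partitions, star and path factors, and cycle covers with restricted lengths.

Kirkpatrick and Hell [13] showed that a single connected graph with at least three vertices always gives an NP-complete problem, and they proposed the study of families. Families behave less uniformly, because adding members can make a hard problem easy. For example, $\{P_3\}$ is hard and $\{P_3,P_4,P_5\}$ is easy.

This is also what makes hardness difficult to prove. A gadget designed for one member may be covered in unintended ways by the others, so the known reductions are tailored to particular kinds of graphs. Our aim is a reduction that works for an arbitrary finite family and leaves only a small combinatorial question to be answered.

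### 1.1 Preliminaries

Graphs are finite and simple. We write $P_n$ for the path with $n$ vertices, and $X+x$ and $X-x$ for adding and removing an element. A graph is **leafless** if its minimum degree is at least two. It is **hypomatchable** if deleting any one vertex leaves a graph with a perfect matching.

Throughout, $\mathcal F$ is a finite nonempty set of connected graphs, $\mathcal T$ is the set of trees in $\mathcal F$, and $s$ is the largest order of a member. The problem is trivial if $K_1\in\mathcal F$, so we assume $K_1\notin\mathcal F$.

A **packing** of $G$ is a set of vertex-disjoint subgraphs, called **pieces**, each isomorphic to a member of $\mathcal F$. Pieces need not be induced. A **factor** is a packing that covers all vertices. A graph is **good** if it has a factor and **bad** otherwise. The empty graph is good. Two families are **equivalent** if they have the same good graphs.

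We call $\mathcal F$ **gap-hard** if, for some $\delta>0$, it is NP-hard to distinguish the following two cases for graphs $G$ of bounded degree:

- $G$ is good.
- Every packing of $G$ misses at least $\delta|V(G)|$ vertices.

For a gap-hard family, deciding whether a factor exists is NP-complete, and maximizing the number of covered vertices has no polynomial-time approximation scheme unless P = NP. Equivalent families can cover the same vertex sets, so gap-hardness is invariant under equivalence.

An instance of **3-dimensional matching** consists of disjoint sets $E_1,E_2,E_3$ of size $q$ and a set of triples from $E_1\times E_2\times E_3$. A matching is a set of disjoint triples.

**Theorem 1.1 (Petrank [19]).** *There are constants $\varepsilon>0$ and $D$ such that, for instances in which each element lies in at most $D$ triples, it is NP-hard to distinguish whether there is a matching of size $q$ or all matchings have size at most $(1-\varepsilon)q$.*

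### 1.2 Previous Results

We call the following families **basic**. Each comes with a number $\kappa$ and a class of **obstacles**.

| Type | Family | $\kappa$ | Obstacles |
|---|---|---|---|
| B1 | $K_2$ and finitely many hypomatchable graphs | $1$ | hypomatchable graphs without a factor |
| B2 | $\{K_{1,1},\dots,K_{1,k}\}$, $k\ge2$ | $k$ | $K_1$ |
| B3 | $\{P_3,P_4,P_5\}$ | $2$ | suns |

A sun is $K_1$ or arises from a hypomatchable graph by adding a pendant vertex at every vertex. Obstacles have no factor with respect to their family.

**Theorem 1.2.** *For a basic family, a packing covering the maximum number of vertices can be found in polynomial time. Moreover, if $G$ has no factor, then for some $A\subseteq V(G)$ more than $\kappa|A|$ components of $G-A$ are obstacles.*

For B1 this is due to Cornuéjols, Hartvigsen, and Pulleyblank [2, 3]; see also [6]. For B2 see Las Vergnas [15], Amahashi and Kano [1], and Hell and Kirkpatrick [7]. For B3 the characterization is Kaneko's [11], and Hartvigsen, Hell, and Szabó [5] give an algorithm.

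Classifications are known for single graphs [13], families of cliques [6], families of complete bipartite graphs [7], finite families of cycles [8], and the families $\{K_2,H\}$ [17]. Inapproximability was proved by Kann [12] for single graphs and by Manthey [18] for restricted cycle covers. For paths, the known hard cases include $\{K_2,P_{2k+1}\}$ with $k\ge2$ [17] and the paths with at least four vertices [14]. Further tractable families are built from so-called propellers [17].

For many tractable families, the vertex sets that can be covered by a packing form a matroid [9, 16]. Loebl and Poljak suggested that this property characterizes tractability when $K_2\in\mathcal F$; see the account in [10]. It cannot do so for all families, since B3 lacks it [10].

### 1.3 Our Results

We attach gadgets to every finite family and prove that the family is gap-hard as soon as one gadget fails to define a matroid (Theorem 2.4). Thus, after a change of matroid, tractability implies a matroid property for all finite families, with or without $K_2$.

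From this criterion we obtain three results.

- Every finite family without a tree is gap-hard (Theorem 2.6).
- A finite family of paths, stars, and leafless graphs is either equivalent to a basic family or gap-hard (Theorem 3.4). This class contains all finite families of cliques, complete bipartite graphs, cycles, and 2-connected graphs, as well as their mixtures.
- Path factors are classified for every set of permitted orders, finite or infinite (Corollary 3.5).

We do not prove the converse of the criterion, so the classification of arbitrary finite families remains open.

Reductions from 3-dimensional matching by exclusive-or gadgets go back to [13]. For cycles, such gadgets are the clamps of [8], which also yield the approximation hardness in [18]. Deriving hardness from a failed exchange axiom is the idea behind Feder's theorem on Boolean constraints with two occurrences per variable [4]. The new ingredient here is an exclusive-or gadget that exists for every finite family, obtained from an extremal choice.

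## 2 The Hardness of Finding $\mathcal F$-Factors

### 2.1 Hubs, Anchors, and Gadgets

Our building blocks are taken from a set $\mathcal S$, which is either $\mathcal F$ or, if $\mathcal T\ne\emptyset$, the set $\mathcal T$. The second choice makes the building blocks acyclic. Note that a forest is good if and only if it has a $\mathcal T$-factor.

A **branch** of a pair $(H,v)$ with $v\in V(H)$ is a component of $H-v$, together with the set of its vertices adjacent to $v$. To **attach** a copy of the branch to a vertex $u$ means to join $u$ to the copies of these vertices.

Let $c$ be the largest number of bad branches of a pair $(H,v)$ with $H\in\mathcal S$. A pair attaining $c$ is a **core**. All branches of a smallest member of $\mathcal S$ are bad, so $c\ge1$.

A **hub** consists of a vertex $u$, its **center**, to which we attach:

- one copy of each of the $c$ bad branches of a core;
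- $s$ copies of every good branch of every pair $(H,v)$ with $H\in\mathcal S$.

The copies of good branches form the **stock**. A hub is good: the core supplies one piece, and the unused stock is covered separately.

An **anchor** is a hub from which one bad branch has been removed. A copy of that branch is a **token** for the anchor. Thus an anchor with a token attached is good.

The vertices of a hub or anchor other than its center are **private**. Whenever we speak of a hub or anchor in a larger graph, its private vertices have no further neighbors.

For example, if $\mathcal F=\{P_3\}$, then an anchor is a center with one pendant vertex, and a token is a single vertex.

**Lemma 2.1.**

1. *Let $C$ be a bad component of $G-u$. If a packing covers $C$, then it has a piece $P$ containing $u$, and $C$ contains a bad branch of $(P,u)$.*
2. *Let $\mathcal S=\mathcal F$. Deleting a hub from a good graph leaves a good graph.*

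*Proof.* A piece that meets $C$ and avoids $u$ lies in $C$. If $u$ were uncovered, or if all branches of $(P,u)$ in $C$ were good, then $C$ would be good. This proves the first claim.

For the second claim, take a factor and let $P$ be the piece at the center $u$. By the first claim, $(P,u)$ has $c$ bad branches inside the hub. So its branches outside the hub are good. Their factors and the pieces outside the hub cover the rest of the graph. ∎

The next lemma says that an anchor acts in only one direction.

**Lemma 2.2.** *Let $G$ contain disjoint anchors, and suppose that every possible piece containing one of their centers is isomorphic to a member of $\mathcal S$. If some packing misses at most $k$ vertices, then there is such a packing with the following property: for each anchor whose private vertices are all covered, the piece at its center has at most one branch outside the anchor.*

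*Proof.* Among the packings that miss at most $k$ vertices, choose one that uses the fewest edges having no private end. Let $P$ be the piece at a center $u$.

Suppose that a branch $R$ of $(P,u)$ outside the anchor is good. The stock contains $s$ copies of $R$, and one of them, $R'$, is disjoint from $P$. Every piece that meets $R'$ lies in $R'$. Remove these pieces, replace $R$ by $R'$ in $P$, and cover $R$ by a factor of $R$.

No vertex becomes uncovered, and every newly used edge has a private end. The edges between $u$ and $R$ are no longer used. This contradicts the choice of the packing.

So all branches outside the anchor are bad. If the private vertices are covered, Lemma 2.1 gives $c-1$ further bad branches inside the anchor. There are at most $c$ in total. ∎

A **gadget** $\Gamma$ consists of a graph, its **body**, and a set $T$ of disjoint anchors, its **terminals**. The centers of the terminals may be joined to vertices of the body. Different terminals may come from different cores.

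If $\mathcal S=\mathcal T$, we speak of a **tree gadget** and impose two conditions:

- Each center has exactly one neighbor in the body.
- The body is a forest, or all members of $\mathcal F\setminus\mathcal T$ are leafless.

For $Y\subseteq T$, let $\Gamma[Y]$ be obtained by deleting the terminals not in $Y$. A set $X\subseteq T$ is **sufficient** if $\Gamma[Y]$ is good for some $Y\subseteq X$. The gadget is **matroidal** if it has no sufficient set or its sufficient sets are the spanning sets of a matroid on $T$. In a matroidal gadget, all minimal sufficient sets have the same size.

**Lemma 2.3.** *If a gadget is not matroidal, then it has distinct terminals $a,b_2,b_3$ and a set $W$ of other terminals such that $W+a$ and $W+b_2+b_3$ are sufficient, while $W+b_2$ and $W+b_3$ are not.*

*Proof.* The complements of the sufficient sets form a nonempty family $\mathcal I$ that is closed under subsets and violates the augmentation axiom. So there are $I,J\in\mathcal I$ with $|J|=|I|+1$ such that $I+j\notin\mathcal I$ for all $j\in J\setminus I$. Choose them with $|I\setminus J|$ minimal. Clearly $I\not\subseteq J$.

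Suppose $|I\setminus J|\ge2$ and pick $i\in I\setminus J$. By minimality, we can augment $I-i$ twice from $J$, obtaining $I-i+j+j'\in\mathcal I$. This set and $I$ form a violating pair with a smaller difference, a contradiction.

Hence $I\setminus J=\{a\}$ and $J\setminus I=\{b_2,b_3\}$ for some terminals $a,b_2,b_3$. Take $W=T\setminus(I\cup J)$. ∎

### 2.2 The Reduction

**Theorem 2.4.** *If some gadget for $\mathcal F$ is not matroidal, then $\mathcal F$ is gap-hard.*

*Proof.* Take $\Gamma,a,b_2,b_3,W$ from Lemma 2.3. Choose $Y\subseteq W+a$ and $Y'\subseteq W+b_2+b_3$ such that $\Gamma[Y]$ and $\Gamma[Y']$ are good. Then $a\in Y\setminus Y'$ and $b_2,b_3\in Y'\setminus Y$. Delete all terminals outside $Y\cup Y'$.

**Construction.** Take an instance from Theorem 1.1. We may assume that every element lies in a triple. The graph $G$ contains a copy $\Gamma_\tau$ of the gadget for each triple $\tau$.

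For an element $e$ that lies in $d$ triples, we create tokens called **sources**, each belonging to a terminal $t$ of $\Gamma$:

- If $e\in E_1$, we create one source for each $t\in Y\setminus Y'$, and $d-1$ sources for each $t\in Y'\setminus Y$ other than $b_2$ and $b_3$.
- If $e\in E_i$ with $i\in\{2,3\}$, we create $d-1$ sources for $t=b_i$.

Each source is connected by a separate **wire** to the terminal $t$ of each of the $d$ gadgets $\Gamma_\tau$ with $e\in\tau$.

A wire from a source $B_0$ consists of new anchors $A_1,\dots,A_s$ isomorphic to $t$ and new tokens $B_1,\dots,B_s$ for them. Write $A_{s+1}$ for the terminal at its end. For $1\le i\le s+1$, attach $B_{i-1}$ to the center of $A_i$. For $1\le i\le s$, also attach $B_i$ to the center of $A_i$.

The graph $G$ has $O(q)$ vertices and bounded degree.

**A matching of size $q$ gives a factor.** We want to keep the terminals $Y'$ in the gadgets of matched triples and the terminals $Y$ in the others. Each element lies in exactly one matched triple. Hence, for each group of sources, their number equals the number of corresponding terminals that are not to be kept. Pair the sources with these terminals.

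On the wire between a source and its partner, cover $A_i$ together with $B_{i-1}$ for $1\le i\le s+1$. On every other wire, cover $A_i$ together with $B_i$ for $1\le i\le s$. What remains is a disjoint union of copies of $\Gamma[Y]$ and $\Gamma[Y']$, which is good.

**Lemma 2.2 applies** to the terminals and the anchors on wires. This is clear for $\mathcal S=\mathcal F$, so let $\mathcal S=\mathcal T$.

Anchors and tokens are now trees attached by single edges. Every cycle of $G$ therefore lies in a body or runs along an entire wire, and in the latter case it is too long for a piece. If the bodies are forests, all pieces are trees.

Otherwise, suppose that a leafless piece contains a center $u$. Take a maximal path in this piece with $u$ as an inner vertex. Both of its ends lie on cycles of the piece, hence in bodies. Since a terminal has only one neighbor in its body, the path runs along an entire wire. It thus has more than $s$ vertices, which is impossible.

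**A large packing gives a large matching.** Suppose that a packing misses $k$ vertices, and choose it as in Lemma 2.2.

The **zone** of an element consists of the gadgets of its triples and of the sources and wires created for it. Call an element **clean** if its zone is completely covered. Each vertex lies in at most three zones, so at most $3k$ elements are not clean.

Divide the neighbors of a center outside its anchor into **sides**: one side for each attached token and, for a terminal, one side for the body. A path that joins two different sides and avoids this center contains at least $s-1$ other centers. So it does not fit into a piece containing the center. By Lemma 2.2, a center in a clean zone uses edges to at most one side.

Say that an anchor **holds** a token if the packing uses an edge between them. In a clean zone, every token is held because it is bad, and no anchor holds two tokens. If $A_1$ holds the source of a wire, then $A_2$ holds $B_1$, and so on, until the terminal holds $B_s$.

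Call a terminal **closed** if it holds a token and **open** otherwise. We have shown that each source of a clean element closes one of the terminals it is wired to. Different sources close different terminals.

Let $e\in E_1$ be clean. Its source for $a$ closes $a$ in some gadget $\Gamma_\tau$ with $e\in\tau$. Select this triple $\tau$.

The open terminals of $\Gamma_\tau$ use no edges to wires, and the closed ones use no edges to the body. Thus the open terminals form a sufficient set. This set is contained in $W+b_2+b_3$, so it contains both $b_2$ and $b_3$.

On the other hand, if $e'\in E_i$ is clean and $i\in\{2,3\}$, then $b_i$ is open in at most one gadget of a triple containing $e'$. The selected triples all of whose elements are clean therefore form a matching. Its size is at least $q-3Dk$.

If all matchings have size at most $(1-\varepsilon)q$, then $k\ge\varepsilon q/(3D)$. This is a constant fraction of $|V(G)|$. ∎

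### 2.3 Families without Trees

In this section $\mathcal S=\mathcal F$. The matroid property lets us assemble a solution from single terminals of many copies of a subgraph. This removes cycles.

**Lemma 2.5.** *Suppose that $\mathcal F$ is not gap-hard. Let $K$ be good, let $u\in V(K)$, and let $Q$ be a union of components of $K-u$. Then $Q$ can be replaced by new graphs, each joined to $K-Q$ by at most one edge, with this edge ending at $u$, so that the result is good.*

*Proof.* Fix a core and let $N=c|V(Q)|$. Start with $K-Q$ and add copies $Q_1,\dots,Q_N$ of $Q$, each joined to $u$ as $Q$ is. Make every vertex of these copies the center of a hub. This is the body of a gadget $\Gamma$.

For each of the $c$ bad branches of each hub, add a terminal that has this branch as its token, and attach the branch to the terminal as well. Let $X_i$ be the set of the $N$ terminals added for $Q_i$.

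Each $X_i$ is sufficient, because $\Gamma[X_i]$ can be covered as follows:

- Cover the terminals together with their tokens.
- Cover the stock at the vertices of $Q_i$ separately.
- Cover $K-Q$ and $Q_i$ by a factor of $K$.
- Cover the hubs of the other copies one by one.

By Theorem 2.4, the sets $X_i$ are spanning sets of a matroid, whose rank is at most $N$. Build a basis by adding one element of $X_i$ in step $i$, for as long as the rank can still grow. This yields a set $Y$ with at most one terminal from each $X_i$ such that $\Gamma[Y]$ is good.

In $\Gamma[Y]$, all but at most one vertex of each $Q_i$ are centers of hubs. By Lemma 2.1, deleting these hubs one after another leaves a good graph. At most one vertex $y$ of $Q_i$ remains, together with its attachments. The only possible edge from this part to the rest is $yu$. ∎

**Theorem 2.6.** *Every finite family of connected graphs that contains no tree is gap-hard.*

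*Proof.* Suppose that $\mathcal F$ is not gap-hard. We construct good graphs $G_0,\dots,G_s$ with a common vertex $x$ such that, in $G_j$, all edges incident with vertices at distance less than $j$ from $x$ are bridges. Any member of $\mathcal F$ serves as $G_0$.

For each vertex $u$ of $G_j$ at distance $j$ from $x$, let $Q_u$ be the union of the components of $G_j-u$ that contain a neighbor of $u$ and do not contain $x$. Every edge at $u$ leads to $Q_u$, except for the bridge towards $x$ if $j>0$. The graphs $Q_u$ are disjoint. Replacing them one by one according to Lemma 2.5 gives $G_{j+1}$.

In a factor of $G_s$, the piece containing $x$ lies within distance $s-1$ of $x$. All its edges are bridges, so it is a tree. ∎

## 3 Paths, Stars, and Leafless Graphs

We now use tree gadgets. In Sections 3.1 and 3.2, all trees in $\mathcal F$ are paths or stars, and the other members are arbitrary. The gadgets there are forests, so the other members do not affect which sets are sufficient.

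### 3.1 Stars

**Lemma 3.1.** *Suppose that $\mathcal F$ is not gap-hard. Then $\mathcal T\ne\{P_3\}$. If the largest star in $\mathcal T$ is $K_{1,k}$ with $k\ge3$, then $\mathcal T$ contains $K_{1,1},\dots,K_{1,k}$ and is equivalent to this family.*

*Proof.* We treat $\mathcal T=\{P_3\}$ at the same time, with $k=2$. In both cases $c=k$, and the following holds in any forest:

$(*)$ A piece that contains $k-1$ pendant neighbors of a vertex is a star centered at that vertex.

We use anchors from the core $K_{1,k}$. They have $k-1$ private pendant vertices at the center. By $(*)$, such a terminal can cover its neighbor in the body and no other body vertex.

Put one terminal at each body vertex and identify the two. Then $X$ is sufficient if and only if some packing of the body misses only vertices of $X$.

Suppose that $K_{1,j}\in\mathcal T$ and $K_{1,j-1}\notin\mathcal T$ for some $2\le j\le k$. Let the body consist of an edge $uw$, a set $U$ of $j-1$ pendant vertices at $u$, and a set $Z$ of $k$ pendant vertices at $w$. The star with center $u$ shows that $Z$ is sufficient. The star on $Z+w$ shows that $U+u$ is sufficient.

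Let $X\subseteq U+u$ be a minimal sufficient set. It contains some $\ell\in U$. Otherwise a packing would cover $Z$ and $U$, which forces the pieces on $Z+w$ and $U+u$, and the latter is $K_{1,j-1}$.

By Theorem 2.4, $X$ is a basis and $Z$ is spanning. So $X-\ell+z$ is sufficient for some $z\in Z$. In a corresponding packing, the piece at $w$ is a star centered at $w$, by $(*)$. It does not contain $u$, because $u$ is needed to cover $\ell$. Replacing this piece by the star on $Z+w$ shows that $X-\ell$ is sufficient, a contradiction.

Hence $\mathcal T$ contains $K_{1,1},\dots,K_{1,k}$, which rules out $\mathcal T=\{P_3\}$. Every path with at least two vertices has a $\{K_{1,1},K_{1,2}\}$-factor, so the equivalence follows. ∎

### 3.2 Paths

**Lemma 3.2.** *Suppose that $\mathcal F$ is not gap-hard and that $\mathcal T$ is a nonempty set of paths. Then $\mathcal T$ contains, and is equivalent to, one of $\{P_2\}$, $\{P_2,P_3\}$, and $\{P_3,P_4,P_5\}$.*

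*Proof.* Let $\Lambda$ be the set of orders of good nonempty paths. It is the additive closure of the orders in $\mathcal T$. Call the positive integers outside $\Lambda$ **gaps**; in particular, $1$ is a gap. We have to show that $\Lambda$ is $\{2,4,6,\dots\}$, $\{2,3,4,\dots\}$, or $\{3,4,5,\dots\}$. Assume that it is none of these.

If $\Lambda=\{3,6,9,\dots\}$, then removing redundant paths gives $\mathcal T=\{P_3\}$, contrary to Lemma 3.1. In all remaining cases we find gaps $j,a_0,a_1,a_2$ such that

$$
j+a_0+1\in\Lambda,\qquad j+a_1+1\notin\Lambda,\qquad j+a_2+1\notin\Lambda,\qquad j+a_1+a_2+2\in\Lambda. \tag{1}
$$

Let $d=\gcd\Lambda$. Then $\Lambda$ contains all large multiples of $d$.

*Case 1: $d=1$.* The largest gap $f$ is at least $3$. Let $m=\min\Lambda$. Set $j=m-1$ if $m<f$, and $j=1$ otherwise. Both $j$ and $f-1-j$ are gaps: the latter equals $f-m$ in the first situation, and it lies between $1$ and $m-1$ in the second. Take $a_0=f$ and $a_1=a_2=f-1-j$. The four sums in (1) are $f+j+1$, $f$, $f$, and $2f-j>f$.

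*Case 2: $d\ge2$, and some multiple of $d$ is a gap.* Let $f$ be the largest such gap. Take $j=a_1=f$, $a_0=d-1$, and $a_2=f+d-2$. The number $a_2$ is a gap because it equals $f$ if $d=2$ and is not divisible by $d$ otherwise. The four sums are $f+d$, $2f+1$, $2f+d-1$, and $3f+d$.

*Case 3: $\Lambda$ consists of all positive multiples of $d\ge4$.* Take $j=2$, $a_0=d-3$, and $a_1=a_2=d-2$. The four sums are $d$, $d+1$, $d+1$, and $2d$.

Add the two good paths from (1) to $\mathcal F$, which gives an equivalent family. For each $i\in\{0,1,2\}$, one of these paths has a vertex with two bad branches, one of which is $P_{a_i}$. Thus $c=2$, and there is an anchor $t_i$ whose private bad branch is $P_{a_i}$.

Let the body be $P_j$. Join $t_0$ and $t_1$ to one end and $t_2$ to the other end. By (1), the sets $\{t_0\}$ and $\{t_1,t_2\}$ are sufficient. The empty set is not, since $j$ is a gap.

Suppose that $\Gamma[\{t_i\}]$ is good for some $i\in\{1,2\}$. The piece at the center must enter both the body and $P_{a_i}$, since both are bad. Being a path, it avoids the stock. Hence $P_{j+a_i+1}$ is good, contrary to (1).

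So $\{t_0\}$ and $\{t_1,t_2\}$ are minimal sufficient sets of different sizes. This contradicts Theorem 2.4. ∎

Combining Theorem 2.6 with Lemmas 3.1 and 3.2 gives the following.

**Theorem 3.3.** *Let every tree in $\mathcal F$ be a path or a star. Then $\mathcal F$ is gap-hard unless $\mathcal T$ contains, and is equivalent to, $\{K_{1,1},\dots,K_{1,k}\}$ for some $k\ge1$ or $\{P_3,P_4,P_5\}$.*

### 3.3 The Dichotomy

It remains to decide which leafless graphs can be added to these trees.

**Theorem 3.4.** *Let $\mathcal F$ be a finite nonempty family of connected graphs with at least two vertices, each of which is a path, a star, or leafless. Suppose that $\mathcal F$ contains a basic family $\mathcal F_0$ such that every member of $\mathcal F$ has an $\mathcal F_0$-factor. Then maximum packings can be found in polynomial time. If there is no such $\mathcal F_0$, then $\mathcal F$ is gap-hard.*

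*Proof.* The first statement follows from Theorem 1.2.

For the second, suppose that $\mathcal F$ is not gap-hard. By Theorem 3.3, after removing redundant trees, $\mathcal T$ is $\{K_{1,1},\dots,K_{1,k}\}$ or $\{P_3,P_4,P_5\}$. Let $\mathcal F_0=\mathcal T$, and add all hypomatchable members of $\mathcal F$ to $\mathcal F_0$ if $\mathcal T=\{K_2\}$. This family is basic. Its number $\kappa$ is the maximum degree in $\mathcal T$, and $K_{1,\kappa}\in\mathcal T$.

Assume that some member of $\mathcal F$ has no $\mathcal F_0$-factor, and let $H$ be such a member with the fewest vertices. Then $H$ is leafless, and every good graph with fewer vertices has an $\mathcal F_0$-factor.

By Theorem 1.2, there is a set $A\subseteq V(H)$ such that more than $\kappa|A|$ components of $H-A$ are obstacles. The graph $H$ itself is not an obstacle. Indeed, $K_1$ and suns are not leafless, and in type B1 a hypomatchable member belongs to $\mathcal F_0$. So $A\ne\emptyset$. The obstacles are therefore smaller than $H$, and hence bad.

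Form a body by adding $\kappa$ pendant vertices at each vertex of $A$, and let $Z$ be the set of these pendant vertices. Put a terminal from the core $K_{1,\kappa}$ at every body vertex, and identify terminals with body vertices as before. Each terminal can cover its own vertex. This is a tree gadget, because the members outside $\mathcal T$ are leafless.

The set $Z$ is sufficient, since $H$ is a piece. The set $V(H)\setminus A$ is also sufficient, since each vertex of $A$ forms a piece with its pendant vertices.

Now let $\Gamma[Y]$ be good with $Y\subseteq V(H)\setminus A$. The vertices of $Z$ have degree one in $\Gamma[Y]$. So the piece at a vertex of $A$ contains its $\kappa$ pendant vertices and is a tree. It cannot use any further edge at that vertex. Consequently, each obstacle needs a terminal of $Y$, and $|Y|>\kappa|A|=|Z|$.

Thus the gadget has minimal sufficient sets of different sizes, contrary to Theorem 2.4. ∎

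The condition in Theorem 3.4 can be checked by inspecting $\mathcal F$. The basic families containing $K_2$ are known to induce matroids on the coverable vertex sets [3, 15, 16]. Within our class, every family that contains $K_2$ and lacks this property is therefore NP-complete, as Loebl and Poljak predicted.

For paths, the family need not be finite.

**Corollary 3.5.** *Let $L$ be a nonempty set of positive integers. Partitioning the vertices of a graph into paths with orders in $L$ takes polynomial time if the additive closure of $L$ is*

$$
\{1,2,3,\dots\},\quad \{2,3,4,\dots\},\quad \{3,4,5,\dots\},\quad\text{or}\quad \{2,4,6,\dots\}.
$$

*For every other $L$, the problem is NP-complete and gap-hard.*

*Proof.* The case $1\in L$ is trivial. Otherwise, use the classical fact that some finite subset of $L$ has the same additive closure as $L$; see [18] for a proof. The corresponding families of paths are equivalent, so Theorem 3.4 applies. ∎

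## 4 Conclusions

The table summarizes the results for finite families of connected graphs without $K_1$, assuming that all their trees are paths or stars. Each set of trees is given up to equivalence.

| Trees in $\mathcal F$ | Other members | Complexity |
|---|---|---|
| none | arbitrary | gap-hard |
| $\{K_2\}$ | leafless | polynomial if each has a factor into $K_2$ and hypomatchable members, otherwise gap-hard |
| B2 or B3 | leafless | polynomial if each has a $\mathcal T$-factor, otherwise gap-hard |
| any other set of paths and stars | arbitrary | gap-hard |

Theorem 2.4 holds without any assumption on the members. For any further family, hardness can thus be shown by exhibiting one gadget with two minimal sufficient sets of different sizes.

The main open question is the converse: does a family all of whose gadgets are matroidal admit a polynomial-time algorithm? A positive answer would complete the classification of finite families of connected graphs. Such an algorithm would have to cover the propeller families of [17] as well as the three basic types, unless those problems are NP-hard.
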